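\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf Extreme values of the Weyl remainder on compact Heisenberg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}. Let $R_M(\lambda)$ be the Weyl remainder of the
sub-Laplacian on $M=\Gamma\backslash\mathbb H_d$. Mao and Zhang showed that
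$R_M(\lambda)=O(\lambda^d(\log\lambda)^{2/3})$, and that $\pm R_M(\lambda)$
reaches $(\e^\gamma\kappa_M-o(1))\lambda^d\log\log\lambda$ for an explicit
$\kappa_M$. We prove that their lower bound is exact, in both order and
constant, outside a subset of $[\Lambda,2\Lambda]$ of measure
$\Lambda^{1/2+\eps}$. We add a second term to the lower bound and find an
asymptotic formula for the logarithm of the frequency of large values. With no
exceptional set, we determine the maximal oscillation of the remainder,
including the constant, on spectral windows of length up to
$\exp\exp((\log\log\lambda)^{1/2-\eps})$.

\medskip
\noindent\textbf{MSC2020.} Primary 35P20, 11N37; Secondary 11L07, 11N60, 58J50

\smallskip
\noindent\textbf{Keywords.} Weyl remainder; Heisenberg manifold; Sawtooth sum;
Large deviations

\section{Introduction}

Let $M=\Gamma\backslash\mathbb H_d$, $d\ge1$, be normalized as in Folland
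\cite{Fol04}, with central period $c$. Write $N_M$ for the eigenvalue counting
function of the standard sub-Laplacian, and put
\[
 R_M(\lambda)=N_M(\lambda)-A_d\operatorname{vol}(M)\lambda^{d+1},\qquad
 \kappa_M=\frac{\operatorname{vol}(M)}{c\pi^d(d-1)!},\qquad
 \cR(\lambda)=\frac{R_M(\lambda)}{\kappa_M\lambda^d},
\]
where $A_d$ is the Weyl constant. Strichartz \cite{Str16} obtained
$\cR(\lambda)=O(\log\lambda)$ and conjectured that $\cR$ is bounded. Mao and
Zhang \cite[Theorems~1.2 and~1.3]{MZ} disproved this by showing that, for
either sign,
\begin{equation}\label{mz}
 \limsup_{\lambda\to\infty}\frac{\pm\cR(\lambda)}{\log\log\lambda}\ge\e^\gamma,
 \qquad \cR(\lambda)=O_M\big((\log\lambda)^{2/3}\big).
\end{equation}
Here $\gamma$ is Euler's constant. The lower bound is half the size of the
largest jumps of $\cR$, which suggests the following optimal form of
\eqref{mz}.

\begin{conjecture}\label{conj}
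For either sign, the upper limit in \eqref{mz} equals $\e^\gamma$.
\end{conjecture}

We prove this outside a set of about square-root size. For the oscillation of
$\cR$ on spectral windows, we prove the corresponding statement without
exceptions.

\subsection{Main results}

Our first theorem is an upper bound that matches the lower bound in \eqref{mz}.

\begin{theorem}\label{sup}
For every $\eps>0$ there is $C=C(M,\eps)$ such that, for all large $\Lambda$,
\[
 |\cR(\lambda)|\le\e^\gamma\log\log\lambda+C\log\log\log\lambda
\]
for all $\lambda\in[\Lambda,2\Lambda]$ outside a set of measure at most
$\Lambda^{1/2+\eps}$.
\end{theorem}

The next theorem says how often each large value is exceeded.

\begin{theorem}\label{sfr}
There are constants $b_+,b_-$, depending only on $M$, such that
\[
 \Phi_\pm(\Lambda,Y)=\frac1\Lambda\operatorname{meas}
 \big\{\lambda\in[\Lambda,2\Lambda]:\ \pm\cR(\lambda)>\e^\gamma\log Y+b_\pm\big\}
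\]
satisfies, as $Y\to\infty$ and for each fixed $\eps>0$,
\begin{align}
 \Phi_\pm(\Lambda,Y)&=\e^{-(1+o(1))Y}
 &&\text{if } Y=o(\log\Lambda/\log\log\log\Lambda),\label{fr1}\\
 \Phi_\pm(\Lambda,Y)&\ge\e^{-(1+o(1))Y}
 &&\text{if } Y\le(1-\eps)\log\Lambda.\label{fr2}
\end{align}
In particular,
$\sup_{[\Lambda,2\Lambda]}(\pm\cR)\ge\e^\gamma\log\log\Lambda+b_\pm-o(1)$.
\end{theorem}

The last theorem holds for every large $\lambda$. Put
\[
 \omega(\lambda,h)=\sup_{0\le t\le h}|\cR(\lambda+t)-\cR(\lambda)|.
\]

\begin{theorem}\label{swi}
For every $\eps>0$, all large $\lambda$ and $16\le h\le\lambda$,
\begin{equation}\label{win}
 \omega(\lambda,h)\le(2\e^\gamma+\eps)\log\log\lambda
 +O_{M,\eps}\big((\log\log\lambda)^\eps(\log\log h)^2\big).
\end{equation}
If $16\le h(\lambda)\le\exp\exp((\log\log\lambda)^\vartheta)$ with a fixed
$\vartheta<1/2$, then
\begin{equation}\label{win2}
 \limsup_{\lambda\to\infty}
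 \frac{\omega(\lambda,h(\lambda))}{\log\log\lambda}=2\e^\gamma.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
(1) Let $\eps\to0$ slowly in Theorem~\ref{sup}, and take
$Y=\frac14\log\Lambda$ in \eqref{fr2}. This gives a set $E$ with
$\operatorname{meas}(E\cap[0,\Lambda])\le\Lambda^{1/2+o(1)}$ such that
\[
 \limsup_{\lambda\to\infty,\ \lambda\notin E}
 \frac{\pm R_M(\lambda)}{\lambda^d\log\log\lambda}=\e^\gamma\kappa_M .
\]

(2) We do not prove Conjecture~\ref{conj} itself. On $E$ we have only the bound
$R_M(\lambda)\ll\lambda^d(\log\log\lambda)^{2+\eps}$, which holds for all large
$\lambda$ and is a by-product of Section~\ref{pwi}.
\end{remark}

\subsection{Proof strategy}

We first express $\cR$, with error $o(1)$, through a sawtooth sum
$\sum_m w(m)\psi(x/m)$ with $w(m)\ll1/m$. The terms whose prime factors are all
at most $Y$ contribute at most $\e^\gamma\log Y+O(1)$ to $|\cR|$. The problem is
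to show that a larger prime $p$ seldom contributes its full weight.

The main tool is Lemma~\ref{list}. Write $m=knp$, fix $k$, and let $n$ run
through a small set of divisors of an integer $Q$. Once $\lfloor x/k\rfloor$ is
known modulo $Q$, the sum over $n$ cancels unless $\lfloor x/(kQ)\rfloor$ lies in
a short list of classes modulo $p$. By the Chinese remainder theorem, each prime
for which cancellation fails costs a factor $p^{-1+o(1)}$ in measure. This is
the same as the cost of requiring $p\mid\lfloor x\rfloor$, and it leads to the
exact exponent in \eqref{fr1}. Large primes are treated by moments, which is
where the exponent $1/2$ arises. For Theorem~\ref{swi}, the largest prime factor
$\ell$ of $m$ supplies the averaging: the numbers $x/\ell$ are too widely spread
in residue classes to lie in many short lists.

\subsection{Backgrounds}

The spectrum was computed by Folland \cite{Fol04}, and the reduction to a
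sawtooth sum with error $O(1)$ is due to Strichartz \cite{Str16}. Mao and Zhang
\cite{MZ} deduced \eqref{mz} from theorems of Walfisz (see \cite{Wal63}) and
P\'etermann \cite{Pet87,Pet88}. Their reduction shows that for even $d$ the
function $\cR/2$ is, up to $O(1)$ and a dilation, the error term for
$\sum_{n\le x}\sigma(n)/n$. Walfisz's exponent $2/3$ is the best published
pointwise bound for that error term known to us.

The closest work on large values is by Lemke Oliver and Soundararajan
\cite[Theorem~1.2]{LOS}. They study the analogous sums
$\sum_n\psi(t\bar n/q)/n$ modulo a prime $q$. At the level corresponding to our
$Y$, they place the frequency between $\exp(-A_2Y\log\log Y)$ and
$\exp(-A_1Y/\log Y)$ for $Y\le(\log q)^{1/2-\eps}$. They note that the lower
bound can be improved to $\exp(-A_3Y)$, and they propose an analogue of
Conjecture~\ref{conj}. Formula \eqref{fr1} closes the corresponding gap in our
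setting. It agrees with the tail of the distribution of $\sigma(n)/n$ itself;
see Weingartner \cite{Wei}.

Several ingredients are borrowed. The lower bound uses the averaging over
progressions of \cite{Mon87,Pet87,LOS}. The additive independence of reciprocals
of primes is Karatsuba's device for short Kloosterman sums \cite{Kar95}. The
collision count in Lemma~\ref{large} is that of Gallagher's larger sieve
\cite{Gal71}. The use of lists of residues is suggested by the decoding of
Chinese remainder codes \cite{GRS}.

Section~\ref{pre} contains the spectral reduction and the lemma on lists.
Theorems~\ref{sup}, \ref{sfr} and~\ref{swi} are proved in Sections~\ref{pup},
\ref{pfr} and~\ref{pwi}.

\section{Preliminaries}\label{pre}

Write $\psi(t)=t-\lfloor t\rfloor-\frac12$ and $e(t)=\exp(2\pi it)$. The letters
$p,q,\ell$ denote primes, and $P^+(m)$ is the largest prime factor of $m$, with
$P^+(1)=1$. The \emph{weight} of a set of positive integers is the sum of their
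reciprocals. Implied constants may depend on $M$ and $\eps$.

Vaaler's approximation to $\psi$ \cite{Vaa85} gives, for any real random variable
$\xi$ and $H\ge1$,
\begin{equation}\label{vaa}
 |\E\psi(\xi)|\ll\frac1H+\sum_{h\le H}\frac{|\E\,e(h\xi)|}h .
\end{equation}
Rankin's trick gives
\begin{equation}\label{ran}
 \sum_{m>U,\ P^+(m)\le Y}\frac1m\ll U^{-1/\log Y}\log Y\qquad(Y\ge10).
\end{equation}
We also use the estimates of Vinogradov and Walfisz in the form stated in
\cite[Lemmas~3 and~7]{Suz}. For $N,u\ge4$ and $N<N'\le2N$,
\begin{align}
 \sum_{N<n\le N'}e(u/n)&\ll N\exp\Big(-c_0\frac{(\log N)^3}{(\log u)^2}\Big)
 +\frac{N^2}u,\label{vw1}\\
 \sum_{N<p\le N'}e(u/p)&\ll_A\big(N(\log u)^{-A}+N^{3/2}u^{-1/2}\big)(\log u)^5.
 \label{vw2}
\end{align}
Here $c_0>0$ is absolute, and \eqref{vw2} holds for every $A\ge1$ provided that
$\log N\ge C_A(\log u)^{2/3}(\log\log u)^{1/3}$.

\subsection{The spectral reduction}

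Let $B=1$ for even $d$ and $B=2$ for odd $d$. Put $w(m)=0$ if $(m,B)>1$, and
\[
 w(m)=\frac Bm\prod_{i=1}^{d-1}\Big(1+\frac{B(i-d/2)}m\Big)
 =\frac Bm+O(m^{-2})\qquad\text{if }(m,B)=1.
\]
At $m=B(j+d/2)$ with $j\ge0$ this equals
$(d-1)!\binom{j+d-1}{d-1}(j+d/2)^{-d}$, and it vanishes at all other positive
integers. Thus $w\ge0$. Let $\beta_d=\sum_{(m,B)=1}(w(m)-B/m)$. Mertens' formula,
with the error term given by the prime number theorem, shows that
\begin{equation}\label{mer}
 \sum_{P^+(m)\le Y}w(m)=\e^\gamma\log Y+\beta_d+o(1).
\end{equation}
Throughout the paper,
\[
 x=\frac{Bc\lambda}\pi,\quad X=\frac{Bc\Lambda}\pi,\quad
 Z=\exp\big((\log X)^{3/4}\big),\quad
 F(x)=-2\sum_{m\le Z}w(m)\psi\Big(\frac xm\Big).
\]

\begin{proposition}\label{red}
There is a constant $a_M$ such that $\cR(\lambda)=a_M+F(x)+o(1)$ as
$X\to\infty$, uniformly for $x\in[X,2X]$.
\end{proposition}

\begin{proof}
Put $t_j=c\lambda/(\pi(j+d/2))$ and $L_\Gamma=\operatorname{vol}(M)/c^{d+1}$. By
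\cite[Theorem~3.2]{Fol04}, as recorded in \cite[Section~2]{MZ},
\[
 R_M(\lambda)=N_{\rm ab}(\lambda)+2L_\Gamma\sum_{j\ge0}\binom{j+d-1}{d-1}
 \Big(\sum_{1\le n\le t_j}n^d-\frac{t_j^{d+1}}{d+1}\Big),
\]
where $N_{\rm ab}$ is the counting function of a flat torus of dimension $2d$.
Hence
\begin{equation}\label{exa}
 \cR(\lambda)=\frac{N_{\rm ab}(\lambda)}{\kappa_M\lambda^d}
 +2\sum_mw(m)\phi\Big(\frac xm\Big),\qquad
 \phi(t)=t^{-d}\sum_{1\le n\le t}n^d-\frac t{d+1}.
\end{equation}
The first term converges by Weyl's law for the torus. By Euler summation, the
piecewise continuous function $g(t)=\phi(t)+\psi(t)\mathbf 1_{t\ge1}$ is
$O(\min(t,1/t))$. So the Riemann sums $\sum_mw(m)g(x/m)$ tend to
$\int_0^\infty g(t)\,dt/t$.

It remains to show that $\sum_{Z<m\le x}w(m)\psi(x/m)$ converges. For fixed $A$,
the terms with $m>x/A$ tend to $\int_1^A\psi(t)\,dt/t$. By \eqref{vaa} with
$H=(\log X)^2$, \eqref{vw1} and partial summation, a block $N<m\le N'\le2N$
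inside $(Z,x/A]$ contributes $O((\log X)^{-2}+N/x)$. When $B=2$ we subtract the
even terms, which form a sum of the same type. These blocks total $O(1/A)+o(1)$,
and we let $A\to\infty$.
\end{proof}

The constants in Theorem~\ref{sfr} will be $b_\pm=\beta_d\pm a_M$.

\subsection{Short lists of residues}

Let $n$ be a random positive divisor of an integer $Q$. Let $\nu\ge1$ be an
integer, and let $\delta>0$ be smaller than a suitable absolute constant. With
independent copies $n_1,\dots,n_{2\nu}$ of $n$, define
\[
 \Sigma=Q\sum_{i=1}^\nu\Big(\frac1{n_i}-\frac1{n_{\nu+i}}\Big),\qquad
 \rho_0=\PP(\Sigma=0),\qquad \rho_p=\PP(\Sigma\ne0,\ p\mid\Sigma).
\]
For $p>\delta^{-2}$, call an integer $b$ \emph{$p$-bad} if
$|\E_n\psi(b/(np))|>\delta$. This depends only on $b$ modulo $Qp$. If $\xi$ is
real and $\lfloor\xi\rfloor$ is not $p$-bad, then
$|\E_n\psi(\xi/(np))|\le2\delta$, because
$\psi(\xi/(np))-\psi(\lfloor\xi\rfloor/(np))\in[0,1/p)$.

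\begin{lemma}\label{list}
Put $\Theta_p=\delta^{-6\nu}p(\rho_0+\rho_p)$. For each integer $b_0$, at most
$\Theta_p$ classes $a$ modulo $p$ make $b_0+Qa$ $p$-bad. The integers that are
bad for each of $t$ distinct primes $p_1,\dots,p_t$ occupy at most
$Q\Theta_{p_1}\cdots\Theta_{p_t}$ classes modulo $Qp_1\cdots p_t$. Moreover,
\begin{equation}\label{rho}
 \sum_{p>\delta^{-2}}\rho_p\le\log(\nu Q).
\end{equation}
\end{lemma}

\begin{proof}
If $b$ is $p$-bad, then \eqref{vaa} gives $h\le\delta^{-2}$ with
$|\E_ne(hb/(np))|\ge\delta^2$. Since $p\nmid h$, orthogonality gives
\[
 \sum_{a\bmod p}\Big|\E_ne\Big(\frac{h(b_0+Qa)}{np}\Big)\Big|^{2\nu}
 \le p\,\PP(p\mid\Sigma).
\]
So there are at most $\delta^{-2-4\nu}p(\rho_0+\rho_p)\le\Theta_p$ bad classes.
The second claim follows from the Chinese remainder theorem applied to $a$, for
each $0\le b_0<Q$. Finally $|\Sigma|\le\nu Q$, so a nonzero $\Sigma$ has at most
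$\log(\nu Q)$ odd prime factors.
\end{proof}

A \emph{$K$-group} is a set $\cG$ of $K$ primes in an interval $[u,2u]$, with the
probability measure proportional to $1/q$. When $n$ is drawn from $\cG$, we take
$Q=\prod_{q\in\cG}q$. If $2\nu\le\sqrt K$, these primes exceed $\nu$. Then
$\Sigma=0$ forces $n_{\nu+1},\dots,n_{2\nu}$ to be a permutation of
$n_1,\dots,n_\nu$, and so
\begin{equation}\label{grp}
 \rho_0\le\nu!\,(2/K)^\nu\le K^{-\nu/2}.
\end{equation}

We will also use a form of Markov's inequality. Suppose that any $t$ events from
a family of at most $N$ hold together with probability at most $\varpi$. Counting
$t$-subsets gives
\begin{equation}\label{mar}
 \PP(\text{at least $N_1$ of the events hold})\le(\e N/N_1)^t\varpi
 \qquad(N_1\ge t).
\end{equation}

\section{Proof of Theorem~\ref{sup}}\label{pup}

In this section and the next, $x$ is uniformly distributed on $[X,2X]$, and norms
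refer to this probability measure. The following arithmetic theorem gives both
Theorem~\ref{sup} and the upper bound in \eqref{fr1}.

\begin{theorem}\label{tup}
Let $0<\eps<1/10$. There are $C$ and $Y_\eps$ such that, for
$Y_\eps\le Y\le(\frac12-\eps)\log X$,
\[
 \PP\Big(|F(x)|>\e^\gamma\log Y+\beta_d+4\eps+C\frac{Y\log\log Y}{\log X}\Big)
 \le\e^{-(1-3\eps)Y}.
\]
\end{theorem}

We begin with the moments of
\[
 D_L(x)=\sum_{\substack{m\le Z,\ (m,B)=1\\ L<P^+(m)\le2L}}
 \frac1m\psi\Big(\frac xm\Big).
\]

\begin{lemma}\label{mom}
If $L\ge2$ and $\nu$ is a positive integer with $Z(2L)^{2\nu}\le X$, then
$\|D_L\|_{2\nu}\ll(\log L)^2\sqrt{\nu/L}$.
\end{lemma}

\begin{proof}
The bound is trivial if $\nu\ge L$, so let $\nu<L$. Write $m=k\ell$ with
$\ell=P^+(m)$. For fixed $k$, the prime $\ell$ runs through a subset of $(L,2L]$
that does not depend on $x$. Put $S(x)=\sum_\ell\ell^{-1}e(hx/(k\ell))$. The
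frequencies of $S^\nu$ are $\frac hk\sum_{i\le\nu}1/\ell_i$. Different multisets
of primes give different frequencies, and these differ by at least
$Z^{-1}(2L)^{-2\nu}\ge1/X$. The mean value theorem for separated frequencies
\cite{MV74} yields
\[
 \|S\|_{2\nu}^{2\nu}\ll\nu!\Big(\sum_\ell\ell^{-2}\Big)^\nu\le(\nu/L)^\nu .
\]
Now use \eqref{vaa} with $H=L$, Minkowski's inequality and
$\sum_{P^+(k)\le2L}1/k\ll\log L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tup}]
All $o(1)$ terms refer to $Y\to\infty$. Put
\[
 \tau=(\log Y)^{-1/2},\qquad \theta=(1+\eps)\frac{2Y}{\log X}+\tau\le1-\eps,
\]
\[
 Y_0=\eps Y,\qquad Y_1=Y(\log Y)^3,\qquad Y_2=Y^{1/(1-\theta)} .
\]
Then $Y_0<Y_1<Y_2\le Y^{1/\eps}$. By \eqref{mer}, the terms with $P^+(m)\le Y_0$
contribute at most
\begin{equation}\label{u0}
 \e^\gamma\log(\eps Y)+\beta_d+o(1)
\end{equation}
to $|F|$. In the other terms we replace $w(m)$ by $B/m$ for $(m,B)=1$, at a cost
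$o(1)$.

\smallskip
\emph{Step 1: $P^+(m)>Y_2$.} For $L=2^iY_2\le Z$ with $i\ge0$, apply
Lemma~\ref{mom} with
\[
 \nu=\min\Big(\lceil Y\rceil,\
 \Big\lceil\frac{\log X}{2(1+\eps)\log L}\Big\rceil\Big).
\]
This is admissible because $Z=X^{o(1)}$. Since $Y/L\le L^{-\theta}$,
\[
 \PP\big(|D_L|>(\log L)^{-2}\big)\le\big(O(Y)(\log L)^8/L\big)^\nu
 \le L^{-(\theta-\tau/2)\nu}.
\]
This is at most $\e^{-Y}/L$ for the first value of $\nu$, and at most
$\e^{-Y}X^{-\tau/8}\le\e^{-Y}/\log X$ for the second. Summing over $L$, we find
that these terms contribute $o(1)$ outside a set of probability $O(\e^{-Y})$.

\smallskip
\emph{Step 2: factorization for $Y_0<P^+(m)\le Y_2$.} Put
\[
 A=36/\eps^2,\quad K=\lceil(\log Y)^A\rceil,\quad z=K(\log Y)^2,\quad
 U=\exp((\log Y)^2).
\]
Divide the primes above $z$ into consecutive $K$-groups. Consider the integers
$m=kq\ell$ such that, for some group $\cG$,
\begin{itemize}
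\item $q\in\cG$;
\item $k\le U$, $(k,B)=1$, and $k$ has no prime factor in $(z,\max\cG]$;
\item $Y_0<\ell\le Y_2$, $\ell>\max\cG$ and $\ell\ge P^+(k)$.
\end{itemize}
Such a representation is unique, and $m\le UY_2^2\le Z$. Every other $m$ in the
present range falls into one of three classes. Those with $m>U$ have weight
$o(1)$ by \eqref{ran}. Those with two prime factors in one group, counted with
multiplicity, have weight $\ll(K/z)\log Y\log\log Y=o(1)$. Those for which
$m/P^+(m)$ has no prime factor above $z$ have weight
\begin{equation}\label{u1}
 \ll\log z\sum_{Y_0<\ell\le Y_2}\frac1\ell\ll\theta\log\log Y
 \ll\frac{Y\log\log Y}{\log X}+o(1).
\end{equation}
The represented integers contribute at most
\begin{equation}\label{u2}
 2B\sum_{k,\cG}\Big(\sum_{q\in\cG}\frac1{kq}\Big)
 \sum_\ell\frac1\ell\Big|\E_{q\in\cG}\,\psi\Big(\frac{x/k}{q\ell}\Big)\Big|.
\end{equation}

\smallskip
\emph{Step 3: bad primes.} Fix a pair $(k,\cG)$ that occurs. Apply
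Lemma~\ref{list} with $n=q$, $\delta=(\log Y)^{-2}$ and
$\nu=\lceil2\log Y_2/\log K\rceil$. Then $\log(kQ)\le(\log Y)^{O(1)}$, and
$\rho_0\le1/Y_2$ by \eqref{grp}. Also
$\delta^{-6\nu}\le(KY_2^2)^{12/A}\le Y^\eps$. By \eqref{rho}, the primes
$\ell>Y_0$ with $\ell\rho_\ell>Y^\eps$ have weight at most
$Y^{-\eps}\log(\nu Q)\le\delta$. The remaining primes in $(Y_0,Y_2]$ satisfy
$\Theta_\ell\le2Y^{2\eps}$. Let $\cB=\cB(x,k,\cG)$ consist of those remaining
primes for which $\lfloor x/k\rfloor$ is $\ell$-bad.

Take $t$ distinct remaining primes, all greater than some $L$, with product at
most $\e^Y$. The event that they all lie in $\cB$ has a period at most
$kQ\e^Y\le X$ in $x$. By Lemma~\ref{list}, its probability is at most
$2(2Y^{2\eps}/L)^t$. We use this in \eqref{mar} in two ways. With
$t=\lfloor Y/\log Y_1\rfloor$,
\[
 \PP\big(|\cB\cap(Y_0,Y_1]|\ge t\big)
 \le2\Big(\frac{2\e Y_1Y^{2\eps}}{tY_0}\Big)^t=\e^{-(1-2\eps+o(1))Y}.
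\]
For $L=2^iY_1<Y_2$ with $i\ge0$, and $t=\lfloor Y/\log2L\rfloor$,
\[
 \PP\Big(|\cB\cap(L,2L]|\ge\frac L{(\log Y)^3}\Big)
 \le2\Big(\frac{2\e(\log Y)^3Y^{2\eps}}L\Big)^t\le\e^{-(1-2\eps+o(1))Y}.
\]
There are $\e^{o(Y)}$ triples $(k,\cG,L)$. Hence all these events, together with
those of Step~1, have total probability at most $\e^{-(1-3\eps)Y}$.

Suppose that none of them occurs. Then each $\cB\cap(Y_1,Y_2]$ has weight
$O(\delta)$. The interval $(Y_0,(1+2\eps)Y]$ contains more than $Y/\log Y$
primes, so
\[
 \sum_{\ell\in\cB,\ \ell\le Y_1}\frac1\ell
 \le\sum_{Y_0<\ell\le(1+2\eps)Y}\frac1\ell
 =\frac{\log((1+2\eps)/\eps)+o(1)}{\log Y}.
\]
In \eqref{u2}, the primes outside $\cB\cap(Y_0,Y_1]$ contribute
$O(\delta\log Y)=o(1)$. For the primes inside it we use $|\psi|\le1/2$. The
integers $kq$ that accompany them are distinct, coprime to $B$, and have no prime
factor above $Y_1$. Thus $B\sum1/(kq)\le(\e^\gamma+o(1))\log Y$, and \eqref{u2}
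is at most $\e^\gamma\log((1+2\eps)/\eps)+o(1)$. Add \eqref{u0} and \eqref{u1},
and note that $\e^\gamma\log(1+2\eps)<4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sup}]
Take $Y=(\frac12-\eps)\log X$ in Theorem~\ref{tup}. The exceptional probability
is at most $X^{-1/2+3\eps}$. Apply Proposition~\ref{red} and rename $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{sfr}}\label{pfr}

We need a lower bound to match Theorem~\ref{tup}.

\begin{theorem}\label{tlo}
Let $0<\eps<1/10$. If $Y$ is large and $Y\le(1-\eps)\log X$, then for either
sign
\[
 \PP\big(\pm F(x)>\e^\gamma\log Y+\beta_d-\eps\big)\ge\e^{-(1+\eps)Y}.
\]
\end{theorem}

\begin{proof}
Let $Q=\operatorname{lcm}(1,\dots,\lfloor Y\rfloor)=\e^{(1+o(1))Y}$. If
$P^+(m)\le Y$ and $m\nmid Q$, then $m$ is divisible by a prime power $p^a>Y$ with
$a\ge2$. Such $m$ have weight $O(Y^{-1/2}\log Y)$. So \eqref{ran} and \eqref{mer}
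give
\begin{equation}\label{div}
 \sum_{m\mid Q,\ m\le Z}w(m)=\e^\gamma\log Y+\beta_d+o(1).
\end{equation}
Let $I_\pm$ be the union of the intervals $nQ\pm(0,1/Y)$, $n\in\mathbb Z$, that
lie in $[X,2X]$. Then $\PP(I_\pm)=\e^{-(1+o(1))Y}$. For $0<t<1/Y$ and $g=(m,Q)$,
the mean of $\psi((nQ\pm t)/m)$ over a period in $n$ is
\[
 \frac gm\psi\Big(\pm\frac tg\Big)=\mp\frac{g-2t}{2m}.
\]
Incomplete periods change the mean of $F$ by $O(ZQ/X)=o(1)$. Since $w\ge0$,
\eqref{div} shows that the mean of $\pm F$ on $I_\pm$ is at least $V+\eps/2$,
where $V=\e^\gamma\log Y+\beta_d-\eps>0$.

For fixed $\nu$, summing Lemma~\ref{mom} over dyadic $L\le Z$ gives
$\|F\|_{2\nu}\ll_\nu1$. By H\"older's inequality,
\[
 \frac\eps2\,\PP(I_\pm)\le\E\max(\pm F-V,0)
 \le\|F\|_{2\nu}\,\PP(\pm F>V)^{1-1/(2\nu)}.
\]
The theorem follows on taking $\nu$ large in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sfr}]
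Put $b_\pm=\beta_d\pm a_M$ and use Proposition~\ref{red}. Let $\eta>0$ be small.
Theorem~\ref{tlo}, with $\eta$ in place of $\eps$ and $\e^\eta Y$ in place of
$Y$, gives $\Phi_\pm\ge\exp(-(1+\eta)\e^\eta Y)$ in the range of \eqref{fr2}. In
the range of \eqref{fr1} we have $Y\log\log Y=o(\log X)$. There
Theorem~\ref{tup}, with $\eta$ and $\e^{-3\eta}Y$, gives
$\Phi_\pm\le\exp(-(1-3\eta)\e^{-3\eta}Y)$. Now let $\eta\to0$. The last assertion
follows from \eqref{fr2} with $Y=(1-\eps)\log\Lambda$, since $\eps$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{swi}}\label{pwi}

From now on $x\in[X,2X]$ is arbitrary and $X$ is large. Put
\[
 s=\log\log X,\qquad W_0=\exp\big((\log X)^{7/10}\big),\qquad
 F_W(x)=-2\sum_{P^+(m)\le W}w(m)\psi\Big(\frac xm\Big).
\]

\begin{theorem}\label{twi}
Let $0<\eps<1/10$. For $\log X\le W\le W_0$ and every $x\in[X,2X]$,
\[
 |F_W(x)|\le(\e^\gamma+2\eps)s+O\big(s^\eps(\log\log W)^2\big).
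\]
\end{theorem}

Fix the parameters
\[
 \alpha=\eps/200,\qquad \eta=\alpha/4,\qquad J=\lceil24/\eta\rceil,
\]
and let $y$ be the least power of $2$ above $(\log X)^{6J}$. Let $L$ be a power
of $2$ with $(\log X)^{1+\eps}\le L\le W_0$. The notation $p\sim P$ means that
$p$ is a random prime in $(P,2P]$ with law proportional to $1/p$. Each value then
has probability $\asymp(\log P)/P$. We always take $\ell\sim L$.

To separate prime factors we use the following formula. Let $\mathcal P$ be a
finite set of primes above $z$, of weight $\sigma$, and let $|f|\le1$. Summing
over the integers $n$ composed of primes in $\mathcal P$, we have
\begin{equation}\label{sym}
 \sum_n\frac{f(n)}n=\sum_{r\ge0}\frac1{r!}\sum_{q_1,\dots,q_r\in\mathcal P}
 \frac{f(q_1\cdots q_r)}{q_1\cdots q_r}+O(\e^\sigma/z).
\end{equation}
Indeed, the coefficient of $f(n)$ on the right lies in $[0,1/n]$, and it equals
$1/n$ when $n$ is squarefree.

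\subsection{Small prime factors}

The next lemma replaces the equidistribution of $\lfloor x/k\rfloor$ used in
Section~\ref{pup}.

\begin{lemma}\label{spa}
Let $X^{1/2}\le u\le2X$ and $1\le\Delta\le L$. For integers $b,N$ with
$\Delta^2\le N\le X^{1/4}$,
\[
 \PP_\ell\big(\lfloor u/\ell\rfloor\equiv b\bmod N\big)\ll\frac{\log X}\Delta .
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a positive integer $g\le\Delta$ such that $gb/N$
is within $1/\Delta$ of an integer. The congruence puts $u/(N\ell)$ within $1/N$
of $b/N$ modulo $1$. Hence $gu/(N\ell)$ is within $2/\Delta$ of an integer, and
$\ell$ divides an integer within $4L/\Delta$ of $gu/N$. There are $O(L/\Delta)$
such integers. They all lie in $[1,3X]$, so each has $O(\log X/\log L)$ prime
factors above $L$.
\end{proof}

\begin{lemma}\label{small}
For $X^{3/4}\le u\le2X$,
\[
 \E_\ell\Big|\sum_{\substack{P^+(k)\le\min(y,L)\\(k,B)=1}}
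 \frac1k\psi\Big(\frac u{k\ell}\Big)\Big|
 \ll E_L:=(\log s)^2\big(1+s(\log L)^{-\alpha}\big).
\]
\end{lemma}

\begin{proof}
Put
\[
 \Delta=\min(L,\exp(s^{1/\alpha})),\quad v=(\log\Delta)^\alpha,\quad
 \delta=1/v,\quad K=\lceil(\log\Delta)^{1/2}\rceil,
\]
and let $z\asymp s^{4/\alpha^2}$ be a power of $2$. Note that
$s^\alpha\le v\le s$ and $(\log s)^2s/v\le E_L$. Apply \eqref{sym} to the part of
$k$ composed of primes in $(z,2^{\lfloor v\rfloor}]$. The total error is
$O(s/z)$. The terms with $r\le1$ contribute
$\ll(\log z)(\log v)s/v\ll E_L$.

The terms with $r\ge2$ have total weight $O(s)$. In these we fix all factors
except $q=q_1$ and $p=q_2$. By \eqref{ran}, we may assume that the fixed factors
have product at most $X^{1/4}$. Split the range of $p$ into dyadic intervals and
that of $q$ into consecutive $K$-groups. A last incomplete group contributes
$O(sK/z)=O(1)$. It now suffices to prove that
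\begin{equation}\label{sm1}
 \E_{p\sim P}\,\E_\ell\Big|\E_{q\in\cG}\,\psi\Big(\frac{u'}{qp\ell}\Big)\Big|
 \ll\delta
\end{equation}
for $X^{1/2}\le u'\le2X$, $z\le P\le2^{v-1}$ and a $K$-group
$\cG\subset(z,2^v]$.

Apply Lemma~\ref{list} with $n=q$ and $\nu=\lceil2\log(2P)/\log K\rceil$, so that
$\nu\le v\le\sqrt K/2$. Then $Q\le2^{vK}=\Delta^{o(1)}$, and $\rho_0\le1/(2P)$ by
\eqref{grp}. Also $\delta^{-6\nu}\le(4KP^2)^{12\alpha}\le P^{30\alpha}$. By
\eqref{rho}, the primes $p\sim P$ with $p\rho_p>P^\alpha$ have probability
$\ll P^{-\alpha}(\log P)s^{1/\alpha}\ll\delta$, and we discard them. The others
satisfy $\Theta_p\le2P^{31\alpha}$.

Let $t=\lceil2\log\Delta/\log P\rceil$. For any $t$ distinct remaining primes we
have $\Delta^2\le Qp_1\cdots p_t\le\Delta^3\le X^{1/4}$. By Lemmas~\ref{list}
and~\ref{spa}, $\lfloor u'/\ell\rfloor$ is bad for all of them with probability
$\ll Q(2P^{31\alpha})^t(\log X)/\Delta$. The interval $(P,2P]$ contains more than
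$t/\delta$ primes. So by \eqref{mar}, the probability that
$\lfloor u'/\ell\rfloor$ is bad for remaining primes making up a proportion at
least $\delta$ of them is
\[
 \ll\Big(\frac{2\e P^{31\alpha}}\delta\Big)^t\frac{Q\log X}\Delta
 \le\Delta^{64\alpha-\eps/2+o(1)}\le\delta .
\]
Here we used $2\e/\delta\le P^\alpha$, $P^t=\Delta^{2+o(1)}$ and
$\Delta\ge(\log X)^{1+\eps}$. This proves \eqref{sm1}.
\end{proof}

\subsection{Large prime factors}

\begin{lemma}\label{large}
Let $1\le j\le J$, $y\le P_1,\dots,P_j\le P$ and $X^{1/2}\le u\le2X$. Suppose
that $\mu=\log L/\log2P$ satisfies $\mu^j\ge s^3$. Then
\[
 \E_{p\sim P}\,\E_\ell\Big|\E_{q_1\sim P_1}\cdots\E_{q_j\sim P_j}
 \psi\Big(\frac u{q_1\cdots q_jp\ell}\Big)\Big|\ll\mu^{-j/24}.
\]
\end{lemma}

\begin{proof}
Put $K=\lfloor\mu/(j+1)\rfloor$ and $N=K^j$. Then $N\asymp\mu^j$ and
$s^2\le N\le(\log X)^J$. Draw independent primes $q_{i,a}\sim P_i$ for $i\le j$
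and $a\le K$. Their product $Q$ satisfies $QP\le L$. Given this sample, let
$n=q_{1,a_1}\cdots q_{j,a_j}$, where the index $(a_1,\dots,a_j)$ is uniform on
its $N$ values. The inner average in the lemma is the mean over samples of
$\E_n\psi(u/(np\ell))$.

Use Lemma~\ref{list} with $\delta=N^{-1/24}$ and $\nu=\lceil5Js/\log N\rceil$.
Then $\nu\le\sqrt N$ and $(\log X)^{5J}\le N^\nu\le y$. Let $\varpi$ be the
probability, over the sample, $p$ and $\ell$, that $\lfloor u/\ell\rfloor$ is
$p$-bad. It suffices to show that $\varpi\ll\delta$.

The two multisets of indices in $\Sigma$ coincide with probability at most
$\nu!/N^\nu\le N^{-\nu/2}$. Otherwise $\Sigma/Q$ is a nonzero polynomial of
degree $j$ in the independent variables $1/q_{i,a}$. By the Schwartz--Zippel
argument \cite{Sch80}, it vanishes with probability at most $j$ times the largest
atom of these variables, which is $O(y^{-1/2})$. Also \eqref{rho} gives
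$\E_p\rho_p\ll(\log X)^2/y\le y^{-1/2}$. Averaging over the sample and $p$, we
get
\begin{equation}\label{lg1}
 \E\,\Theta_p\ll PN^{\nu/4}\big(N^{-\nu/2}+y^{-1/2}\big)\ll P(\log X)^{-5J/4}.
\end{equation}

For a fixed sample write $\lfloor u/\ell\rfloor=b_\ell+Qa_\ell$ with
$0\le b_\ell<Q$. Let $\ell'$ be a copy of $\ell$ that is conditionally
independent of it given $b_\ell$, so that $b_{\ell'}=b_\ell$. Then
$\PP(\ell=\ell')\ll Q(\log L)/L\le(\log X)/P$. If $\ell\ne\ell'$, then
$0<|a_\ell-a_{\ell'}|\le2X$, because $u\ge4L^2$. This difference has
$O(\log X/\log P)$ prime factors above $P$. Hence
\begin{equation}\label{lg2}
 \PP_{p,\ell,\ell'}(a_\ell\equiv a_{\ell'}\bmod p)\ll(\log X)/P .
\end{equation}
Given the sample, $p$ and $b_\ell$, at most $\Theta_p$ classes of $a_\ell$ modulo
$p$ are bad. By Cauchy--Schwarz, their conditional probability is at most the
square root of $\Theta_p$ times the conditional probability of
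$a_\ell\equiv a_{\ell'}\bmod p$. We average and apply Cauchy--Schwarz again. Then
\eqref{lg1} and \eqref{lg2} give $\varpi^2\ll(\log X)^{-J/4}\le\delta^2$.
\end{proof}

\subsection{Summation over the prime factors}

\begin{proof}[Proof of Theorem~\ref{twi}]
By \eqref{mer}, the terms with $P^+(m)\le(\log X)^{1+\eps}$ contribute at most
$(1+\eps)\e^\gamma s+O(1)$. Split the others into blocks $L<P^+(m)\le2L$.
Incomplete blocks at the two ends, and the replacement of $w(m)$ by $B/m$, cost
$O(1)$. In each block, the integers with two prime factors in $(L,2L]$ have
weight $O(1/\log L)$. So a block contributes $O((1+T_L)/\log L)$, where
\[
 T_L=\E_\ell\Big|\sum_{P^+(k)\le L,\ (k,B)=1}\frac1k
 \psi\Big(\frac x{k\ell}\Big)\Big|.
\]

Apply \eqref{sym} to the part of $k$ composed of primes in $(y,L]$. The error and
the terms with $r>(\log X)^{1/4}$ contribute $O(1)$. In the remaining terms
$q_1\cdots q_r\le X^{1/4}$. Split each $q_i$ into dyadic intervals, and write
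$\sigma(P)=\sum_{P<q\le2P}1/q$. Then
\begin{equation}\label{t1}
 T_L\le O(1)+\sum_{r\le(\log X)^{1/4}}\frac1{r!}\sum_{P_1,\dots,P_r}
 \sigma(P_1)\cdots\sigma(P_r)\,T(P_1,\dots,P_r),
\end{equation}
where the $P_i$ are powers of $2$ in $[y,L/2]$ and
\[
 T(P_1,\dots,P_r)=\E_\ell\Big|\E_{q_1\sim P_1}\cdots\E_{q_r\sim P_r}
 \sum_{\substack{P^+(k)\le\min(y,L)\\(k,B)=1}}
 \frac1k\psi\Big(\frac x{kq_1\cdots q_r\ell}\Big)\Big|.
\]
Arrange that $P_1\le\dots\le P_r$. Put $\mu_i=\log L/\log2P_i$ for $i\le r$, and
$\mu_i=1$ for $i>r$. Lemma~\ref{small} gives $T\ll E_L$. Suppose that $j\le J$
and $\mu_{j+1}^j\ge s^3$. We may then fix $k,q_{j+2},\dots,q_r$ and use
Lemma~\ref{large} with $p=q_{j+1}$. This gives $T\ll s\mu_{j+1}^{-j/24}$, the
terms with $k>X^{1/4}$ being negligible by \eqref{ran}. If instead
$\mu_{j+1}^j<s^3$, then $s\mu_{j+1}^{-j/24}\ge1$. So in all cases
\[
 T\ll E_L\min\big(1,\ s\mu_2^{-1/24},\ s\mu_{J+1}^{-J/24}\big)
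 \le E_Ls^{2\eta}\mu_{J+1}^{-1}\prod_{i=2}^{J+1}\mu_i^{-\eta/(24J)} .
\]
For the last inequality we took the geometric mean with weights
$1-2\eta,\eta,\eta$, and used $\mu_2\ge\mu_i$ for $i\ge2$.

Insert this in \eqref{t1}. When $r>J$, the positions of the $J+1$ smallest
intervals can be chosen in $r!/(r-J-1)!$ ways. The sum over $r$ and the other
intervals is therefore at most $\exp(\sum_{P_{J+1}<q\le L}1/q)\ll\mu_{J+1}$. Each
of $P_2,\dots,P_{J+1}$ then contributes a factor
\[
 \sum_P\sigma(P)\Big(\frac{\log2P}{\log L}\Big)^{\eta/(24J)}\ll1,
\]
and $P_1$ contributes $O(\log\log L)$. The terms with $r\le J$ are bounded in the
same way. Hence $T_L\ll E_Ls^{2\eta}\log\log L$. Since $\log L\ge s$,
\[
 \sum_L\frac{1+T_L}{\log L}
 \ll s^{3\eta}\big((\log\log W)^2+s^{1-\alpha}\log s\big)
 \le s^\eps(\log\log W)^2+o(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{swi}]
We first show that
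\begin{equation}\label{cut}
 \cR(\lambda)=F_{W_0}(x)+O(1)\qquad(X\le x\le2X).
\end{equation}
For $m\le Z$ with $\ell=P^+(m)>W_0$, write $m=k\ell$. For fixed $k$, the prime
$\ell$ runs through an interval. By \eqref{vaa} with $H=(\log X)^3$, \eqref{vw2}
and partial summation, each dyadic part of $\sum_\ell\ell^{-1}\psi(x/(k\ell))$ is
$O((\log X)^{-3})$. So these $m$ contribute $O(1)$ to $F$. The terms of $F_{W_0}$
with $m>Z$ are negligible by \eqref{ran}. Now \eqref{cut} follows from
Proposition~\ref{red}. With Theorem~\ref{twi}, it also gives the bound in
Remark~\ref{rem}(2).

Take $\Lambda=\lambda$, let $x'$ correspond to $\lambda+t$ with $0\le t\le h$,
and put $W=\min(W_0,(h\log X)^s)$. Suppose that $W<W_0$. An integer $n\le2X$ has
$O(\log X)$ prime factors, so $\sum_{p\mid n}p^{1/s-1}\ll\log s$. Therefore
\[
 \sum_{m\mid n,\ m>W}\frac1m\le W^{-1/s}\prod_{p\mid n}\big(1-p^{1/s-1}\big)^{-1}
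 \le\frac{s^{O(1)}}{h\log X}.
\]
It follows that
\[
 \sum_{m>W}\frac1m\Big|\psi\Big(\frac{x'}m\Big)-\psi\Big(\frac xm\Big)\Big|
 \ll\frac hW+\sum_{x<n\le x'}\ \sum_{m\mid n,\ m>W}\frac1m=o(1).
\]
Thus, whether or not $W=W_0$,
\[
 \cR(\lambda+t)-\cR(\lambda)=F_W(x')-F_W(x)+O(1).
\]
Since $\log\log W\ll\log\log h+\log s$, Theorem~\ref{twi} gives \eqref{win} after
renaming $\eps$. This proves the upper bound in \eqref{win2}.

For the lower bound, the function $\phi$ in \eqref{exa} jumps by $1$ at each
positive integer, and $N_{\rm ab}$ is nondecreasing. So at
$x=Q=\operatorname{lcm}(1,\dots,Y)$, the function $\cR$ jumps by at least
$2\sum_{m\mid Q}w(m)$. As in \eqref{div}, this is
$(2\e^\gamma+o(1))\log\log Q$.
\end{proof}

\end{document}
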